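\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sn}{\mathsf{n}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf The PSPG Method for the Stokes Problem\\ Is Not Absolutely Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the pressure stabilized Petrov--Galerkin method for the stationary Stokes problem is not stable for all values of its parameter. This answers a question raised by Barth, Bochev, Gunzburger, and Shadid in 2004. For large parameters, stability fails for quadratic elements on every uniform triangulation that is not equilateral, and for tensor product elements of every degree $k\geq2$ on suitable uniform meshes in every dimension $d\geq 2$. With periodic boundary conditions the matrix is singular for a dense set of these parameters, and the method can diverge for smooth data.
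\end{abstract}

\section{Introduction}

In this paper we decide whether the pressure stabilized Petrov--Galerkin (PSPG) method \cite{HFB86,Te92} is absolutely stable, that is, stable on shape regular meshes for every value $\delta>0$ of its parameter. The method is a standard way of using equal order elements for incompressible flow. For piecewise linear velocities it is stable for all $\delta$. For higher degrees the usual proof needs an upper bound on $\delta$, which comes from an inverse inequality, and computations have suggested that this bound is an artifact of the proof. We prove that an upper bound is necessary.

Our counterexamples use meshes of congruent elements. They cover $P_2$ elements on all uniform triangulations that are not equilateral, among them the standard mesh of the unit square, and $Q_k$ elements of every degree $k\geq 2$ on sheared grids of fixed, sufficiently large aspect ratio. With no-slip conditions and a fixed large $\delta$, the inf-sup constant is $O(h)$ and the worst case error for forces of unit $L^2$ norm does not tend to zero. With periodic conditions we obtain singular matrices and divergence for a fixed smooth solution. The underlying observation is that the momentum residual vanishes for every pair $(u,p)=(\nabla\phi,\Delta\phi)$. Once the velocity is eliminated, the stabilization therefore consists of discretization error alone, and we show that this error can have either sign.

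The question goes back to Barth, Bochev, Gunzburger, and Shadid \cite{BBGS04}, whose experiments led them to suggest that the method might be unconditionally stable. Bochev and Gunzburger \cite{BG04} then proved absolute stability for a continuous prototype, and for a modified method in which a discrete Laplacian replaces the elementwise one. The method of Douglas and Wang \cite{DW89}, which has a different test operator, is also absolutely stable. For PSPG itself, the results known to us give sufficient conditions only; see \cite{BD88}, the survey \cite{JKW20}, and the recent comparison of residual based methods in \cite{MH26}. We know of no earlier proof of instability. Fourier analysis on periodic meshes, which we use, is a classical tool; see \cite{HM19} for an application to stabilized Stokes elements.

Sections 2 and 3 introduce the problem, the method, and the meshes. Section 4 expresses the existence of spurious waves through a real determinant. In Section 5 we show that this determinant changes sign, first for triangles and then for tensor product elements, and deduce the main results, Theorems \ref{thm:noslip} and \ref{thm:periodic}. Section 6 works out the standard mesh and lists the cases that remain open.

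\section{The Stokes Problem}

Let $\Omega\subset\IR^d$, $d\geq2$, be a bounded Lipschitz polytope. Given $f\in[L^2(\Omega)]^d$, we seek a velocity $u\in[H^1_0(\Omega)]^d$ and a pressure $p\in L^2(\Omega)$ of mean zero such that
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla p=f,\qquad \dv u=0\qquad\text{in }\Omega .
\end{equation}
In the periodic problem $\Omega$ is a flat torus and $f$, $u$, $p$ have mean zero. In both cases there is a unique solution, and
\begin{equation}\label{eq:contstab}
\tn(u,p)\tn:=\big(\|\nabla u\|^2+\|p\|^2\big)^{1/2}\lesssim\|f\|_{H^{-1}(\Omega)} .
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm. The $L^2$ product $(\cdot,\cdot)$ is conjugate linear in its second argument. Constants hidden in $\lesssim$ are independent of the mesh size.

\section{The Finite Element Method}

\subsection{The PSPG Method}

Let $\mcK_h$ be a conforming mesh of simplices or parallelotopes. Let $X_h$ consist of the pairs $(v,q)$ whose components are continuous and piecewise in $P_k$, respectively affinely mapped $Q_k$, and which satisfy the boundary and mean value conditions above. The method reads: find $(u_h,p_h)\in X_h$ such that
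\begin{equation}\label{eq:fem}
A((u_h,p_h),(v,q))=(f,v)+\delta\sum_{K\in\mcK_h}h_K^2(f,\nabla q)_K\qquad\forall(v,q)\in X_h,
\end{equation}
where $h_K=\operatorname{diam}K$ and
\begin{equation}\label{eq:form}
A((u,p),(v,q))=(\nabla u,\nabla v)+(\nabla p,v)+(\dv u,q)
+\delta\sum_{K\in\mcK_h}h_K^2(\nabla p-\Delta u,\nabla q)_K .
\end{equation}
Second derivatives of finite element functions are always taken elementwise. Set
\[
\beta_h(\delta)=\inf_{(u,p)\in X_h}\ \sup_{(v,q)\in X_h}
\frac{|A((u,p),(v,q))|}{\tn(u,p)\tn\,\tn(v,q)\tn}.
\]
The method is \emph{absolutely stable} if $\liminf_{h\to0}\beta_h(\delta)>0$ for every $\delta>0$ and every shape regular, quasi-uniform family of meshes. For small $\delta$, an inverse inequality gives
\begin{equation}\label{eq:small}
\operatorname{Re}A((u,p),(u,p))\geq\frac12\|\nabla u\|^2+\frac\delta2\sum_Kh_K^2\|\nabla p\|_K^2 .
\end{equation}

\subsection{Uniform Meshes}

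We use two kinds of infinite meshes $\mcK$, called patterns. Each is invariant under a lattice $\Lambda$ and under reflection in the origin.

\paragraph{Triangles.} The pattern generated by a triangle $K\subset\IR^2$ with a vertex at the origin consists of the translates of $K$ and $-K$ by the lattice spanned by the edges of $K$.

\paragraph{Sheared Grids.} Let $c\neq0$ and $\lambda>0$. In terms of the Cartesian coordinates put $x=x_1+cx_2$ and $z=x_2$. The pattern is the grid of translates of the parallelogram $|x|<1$, $|z|<\lambda$. For $d>2$ we take its product with the unit grid of $\IR^{d-2}$.

\medskip
All elements of a pattern have the same diameter $d_\mcK$, and we write $\tau=\delta d_\mcK^2$. A family $\{\mcK_h\}$ \emph{contains the pattern} if there is a fixed ball in $\Omega$ such that every element of $h\mcK$ meeting the ball belongs to $\mcK_h$. For example, $\Omega$ may be a period cell meshed by $N^{-1}\mcK$, $N\in\mathbb N$. This family is shape regular and quasi-uniform.

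\section{Preliminary Results}

\subsection{Bloch Waves}

Let $\Lambda^*=\{\xi\in\IR^d:e^{\ii\xi\cdot n}=1\ \forall n\in\Lambda\}$. We call $\xi$ \emph{rational} if $N\xi\in\Lambda^*$ for some integer $N\geq1$. For $\xi\notin\Lambda^*$ let $W_\xi$ be the space of complex finite element functions on $\mcK$ with $v(\cdot+n)=e^{\ii\xi\cdot n}v$ for $n\in\Lambda$. On this space, integrals are taken over one period cell.

For $p\in W_\xi$ define $u=u(p)\in W_\xi^d$ by
\begin{equation}\label{eq:mom}
(\nabla u,\nabla v)+(\nabla p,v)=0\qquad\forall v\in W_\xi^d,
\end{equation}
and define operators $S$ and $M$ on $W_\xi$ by
\begin{equation}\label{eq:SM}
(Sp,q)=(\dv u,q),\qquad(Mp,q)=(\rho,\nabla q),\qquad\rho=\nabla p-\Delta u .
\end{equation}
Since $\|\nabla u\|^2=(p,\dv u)$, the operator $S$ is bounded uniformly in $\xi$. The form $A$ is degenerate on $W_\xi^{d+1}$ exactly when
\[
D(\xi,\tau):=\det(S+\tau M)=0 .
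\]
The function $D$ is continuous. It is real, because $S$ and $M$ commute with the antilinear involution $p\mapsto\overline{p(-\,\cdot)}$. By \eqref{eq:small}, the polynomial $D(\xi,\cdot)$ is not identically zero.

Let $C_\xi=W_\xi\cap C^1(\IR^d)$. We call $\xi\notin\Lambda^*$ \emph{admissible} if $q=0$ is the only $q\in C_\xi$ with $(v,\nabla q)=0$ for all $v\in C_\xi^d$. This condition ensures that a spurious wave can be excited by a force.

\begin{lem}\label{lem:adjoint}
If $\xi$ is admissible and $D(\xi,\tau)=0$, then there is $(V,Q)\in W_\xi^{d+1}$ such that
\begin{equation}\label{eq:adjoint}
A((u,p),(V,Q))=0\quad\forall(u,p)\in W_\xi^{d+1},\qquad\Phi:=V+\tau\nabla Q\neq0 .
\end{equation}
With integration over $\IR^d$, the first identity also holds for compactly supported finite element pairs $(u,p)$.
\end{lem}
\begin{proof}
The first identity has a nonzero solution. If $\Phi=0$, then $\nabla Q$ is continuous, so $Q\in C_\xi$. For $u\in C_\xi^d$ and $p=0$, Green's formula turns the identity into $(-\Delta u,\Phi)-(u,\nabla Q)=0$. Hence $Q=0$ and $V=0$, a contradiction. For the last claim apply \eqref{eq:adjoint} to $\sum_ne^{\ii\xi\cdot n}(u,p)(\cdot-n)$.
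\end{proof}

\subsection{Resonance}

A pattern is \emph{resonant} on an open interval $I\subset(0,\infty)$ if for each $\delta\in I$ there is an admissible $\xi$ with $D(\xi,\delta d_\mcK^2)=0$, and if $\xi$ can be chosen rational for a dense set of $\delta\in I$.

\begin{lem}\label{lem:sign}
Let $\mathcal C$ be a connected set of admissible vectors in which the rational ones are dense. If $D(\cdot,\tau_0)$ takes both signs on $\mathcal C$, then it has a zero in $\mathcal C$. Moreover, every open interval around $\tau_0$ contains a $\tau$ for which $D(\cdot,\tau)$ has a rational zero in $\mathcal C$.
\end{lem}
\begin{proof}
The first claim follows from continuity. Suppose that the second fails for an interval $J$. The rational points of $\mathcal C$ then fall into two nonempty classes, according to the constant sign of $D(\xi,\cdot)$ on $J$. Their closures cover $\mathcal C$ and hence have a common point $\xi\in\mathcal C$. There $D(\xi,\cdot)$ vanishes on $J$, which is impossible.
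\end{proof}

\section{Instability}

\subsection{Quadratic Elements on Triangles}

Let $K$ have vertices $x_1,x_2,x_3$ and centroid $x_K$. Let $g_i$ be the gradient of the $i$th barycentric coordinate and $c_i$ the cotangent of the angle at $x_i$. For cyclic permutations $(i,j,l)$ of $(1,2,3)$ put
\begin{gather*}
\alpha_i=\tfrac12\xi\cdot(x_i-x_K),\qquad t_l=\alpha_i-\alpha_j,\qquad
T=\sum_lt_l^2,\qquad R_2=\sum_lc_lt_l^2,\qquad R_4=\sum_lc_lt_l^4,\\
m_i=|K|\,\xi\cdot g_i=c_l(\alpha_i-\alpha_j)+c_j(\alpha_i-\alpha_l),\qquad
n_i=\sum_{l'=1}^3c_{l'}t_{l'}^2(\alpha_i-\alpha_{l'}).
\end{gather*}
With $r=|\xi|$ we have $\sum_i\alpha_ig_i=\xi/2$ and $R_2=\sum_i\alpha_im_i=|K|r^2/2$. Define the symmetric matrix $H$ and the vectors $E$, $F$ by
\[
H_{ii}=c_1+c_2+c_3,\quad H_{ij}=-c_l,\qquad
E_i=R_2-\frac{2m_in_i}{R_2},\qquad F_i=R_2-2\alpha_im_i .
\]
The matrix $\frac83H$ is the stiffness matrix of the three periodic edge bubbles, so $H$ is positive definite. Finally, let
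\begin{equation}\label{eq:sigma}
\sigma_0(\xi)=\frac{22}{15}TR_2-\frac43R_4,\qquad
\sigma(\xi)=\sigma_0(\xi)-\frac65\,E\cdot H^{-1}F .
\end{equation}
Both functions are homogeneous of degree four.

\begin{lem}\label{lem:long}
Let $k=2$. There is $C_K>0$ such that for every $\xi\neq0$
\begin{equation}\label{eq:long}
\lim_{\tau\to\infty}\tau^{-3}D(\tau^{-1/4}\xi,\tau)=C_K\big(2|K|+\sigma(\xi)\big).
\end{equation}
\end{lem}
\begin{proof}
{\bf The Symbols.} We identify $v\in W_\xi$ with its amplitudes $(v_0,v_1,v_2,v_3)$: the nodal value of $v$ is $v_0e^{\ii\xi\cdot x}$ at a vertex $x$, and $v_le^{\ii\xi\cdot x}$ at the midpoint $x$ of an edge parallel to $x_i-x_j$. We add the $P_2$ element matrices of $K$ and $-K$, using $|K|g_i\cdot g_j=-c_l/2$. For scalar functions with real amplitudes this gives
\[
(\nabla u,\nabla v)=\sa(u,v),\qquad(\nabla p,v)=2\ii|K|\,\sbb(p,v),\qquad(-\Delta u,\nabla q)=-\ii\,\sn(u,q).
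\]
The forms $\sbb$ and $\sn$ take values in $\IR^2$, the forms $\sa$ and $\sbb$ are symmetric, and
\begin{align*}
\sa(v,v)&=\frac43\sum_lc_l\Big(v_0^2\sin^2t_l+2(v_l-v_0\cos t_l)^2+2(v_i^2+v_j^2-2v_iv_j\cos t_l)\Big),\\
\sbb(v,v)&=\frac1{15}\sum_l\Big((g_i-g_j)\sin t_l\,\big(6v_0v_l+8v_iv_j-2v_0^2\cos t_l\big)-2g_lv_0v_l\sin3\alpha_l\Big),\\
\sn(u,q)&=\frac{16}3\sum_{l=1}^3\sum_{i=1}^3c_l(u_l-u_0\cos t_l)\,(q_0\cos t_i+2q_i)\,g_i\sin(\alpha_i-\alpha_l).
\end{align*}
For the last formula, note that the $l$th nodal edge bubble has Laplacian $-4c_l/|K|$, and that $\int_K\nabla q$ is given by Simpson's rule on the edges.

\medskip\noindent{\bf Taylor Expansion.} Let $\one=(1,1,1,1)$ and $\omega=(-2,1,1,1)$. Let $e_1,e_2,e_3$ be the unit vectors belonging to the edges, and put $\langle v\rangle=(v_1+v_2+v_3)/3$. Since the $\alpha_l$, the $t_l$, and the $g_l$ each sum to zero,
\[
(g_i-g_j)t_l=\xi-3\alpha_lg_l,\qquad\sum_l(g_i-g_j)t_l^3=\tfrac34T\xi,\qquad\sum_lg_l\alpha_l^3=\tfrac1{12}T\xi .
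\]
Also $t_i^2+(\alpha_i-\alpha_l)^2=T-t_l^2$ for $i\neq l$. Using these identities we obtain, as $r\to0$,
\begin{align*}
\sa(\one,v)&=4R_2\langle v\rangle+\tfrac13R_4(v_0-\langle v\rangle)+O(r^6|v|),
&\sa(e_l,\omega)&=8c_l+O(r^2),\\
\sbb(\one,v)&=\xi\langle v\rangle+O(r^3|v|),
&\sbb(\one,\omega)&=\xi(1-\tfrac15T)+O(r^5),\\
\sbb(e_l,\omega)&=\tfrac{12}5\alpha_lg_l-\tfrac4{15}\xi+O(r^3),
&\sn(e_l,\one)&=8c_l\xi+O(r^3),\\
\sn(\one,\one)&=\xi\big(4R_2-\tfrac23TR_2+\tfrac13R_4\big)+O(r^7),
&\sn(\one,e_i)&=\tfrac{16}3n_ig_i+O(r^5).
\end{align*}
On the span of $e_1,e_2,e_3$ we have $\sa=\frac83H+O(r^2)$ and $\sbb,\sn=O(r)$. In particular,
\begin{equation}\label{eq:ainv}
|w|\lesssim r^{-2}|\sa(\one,w)|+\sum_l|\sa(e_l,w)| .
\end{equation}

\medskip\noindent{\bf Elimination of the Velocity.} By \eqref{eq:mom}, \eqref{eq:SM}, and the symmetry of $\sa$,
\[
(Mp,q)=\sa(p,q)-2|K|\,\sbb(p,w),\qquad\text{where }\ \sa(v,w)=\sn(v,q)\quad\forall v .
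\]
Here $w$ has amplitudes in $\IR^2$, and the two vector indices in $\sbb(p,w)$ are contracted.

For $q=\one$ write $w=\xi\omega+w'$. The expansions give
\[
\sa(e_l,w')=O(r^3),\qquad\sa(\one,w')=\xi\big(\tfrac43R_4-\tfrac23TR_2\big)+O(r^7).
\]
Thus $w'=O(r^3)$ by \eqref{eq:ainv}, and $2|K|\xi\cdot\langle w'\rangle=\frac43R_4-\frac23TR_2+O(r^6)$. For $q=e_i$ we find in the same way that $w=O(r)$ and $2|K|\xi\cdot\langle w\rangle=\frac83m_in_i/R_2+O(r^4)$. Consequently,
\begin{equation}\label{eq:Mexp}
\begin{aligned}
(M\one,\one)&=\sigma_0+O(r^6),&(M\one,e_i)&=\tfrac43E_i+O(r^4),\\
(Me_l,\one)&=\tfrac{12}5F_l+O(r^4),\qquad&(Me_l,e_i)&=\tfrac83H_{il}+O(r^2),
\end{aligned}
\end{equation}
for all $i,l$. Furthermore, $u(\one)=-2\ii|K|\xi\one/(4R_2)+O(r)$ by \eqref{eq:ainv}, so that $(S\one,\one)=\|\nabla u(\one)\|^2\to2|K|$.

\medskip\noindent{\bf Conclusion.} Replace $\xi$ by $\tau^{-1/4}\xi$ and use the basis $\one$, $\tau^{-1/2}e_l$. The matrix of the form $((S+\tau M)p,q)$ converges to
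\[
\begin{pmatrix}2|K|+\sigma_0&\frac{12}5F^T\\[2pt]\frac43E&\frac83H\end{pmatrix},
\]
whose determinant is $(2|K|+\sigma)\det(\frac83H)$. The Gram determinant of the basis is $\tau^{-3}$ times a quantity with a positive limit, and \eqref{eq:long} follows.
\end{proof}

\begin{lem}\label{lem:negative}
If $K$ is not equilateral, then $\sigma$ takes negative values.
\end{lem}
\begin{proof}
Number the vertices so that $\gamma=c_2-c_1\neq0$, and put $s=c_1+c_2>0$ and $\kappa=s+2c_3$. The identity $c_1c_2+c_2c_3+c_3c_1=1$ becomes
\begin{equation}\label{eq:kappa}
\kappa=\kappa_0+\frac2s,\qquad\kappa_0=\frac{s^2+\gamma^2}{2s}\geq|\gamma| .
\end{equation}
Choose $\xi$ so that $\alpha=(\frac13+\epsilon,\frac13-\epsilon,-\frac23)$. We show that $\sigma$ has a simple zero at $\epsilon=0$. Up to terms of order $\epsilon^2$,
\begin{gather*}
T=2,\qquad R_2=s+2\gamma\epsilon,\qquad R_4=s+4\gamma\epsilon,\\
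n_1=2c_2\epsilon,\qquad n_2=-2c_1\epsilon,\qquad n_3=m_3=-s-\gamma\epsilon,
\end{gather*}
and $(m_1,m_2)=(c_2,c_1)+O(\epsilon)$. At $\epsilon=0$ we therefore have
\[
E=(s,s,-s)=H(1,1,0),\qquad F=\tfrac13(2s-\gamma,\,2s+\gamma,\,-s),
\]
and $\sigma=\frac85s-\frac65\cdot\frac43s=0$. The derivatives at $\epsilon=0$ are
\[
\sigma_0'=\frac{8\gamma}{15},\qquad
E'=\Big(-\frac{s^2+\gamma^2}s,\ \frac{s^2+\gamma^2}s,\ 2\gamma\Big),\qquad
F_1'+F_2'=(2\alpha_3m_3)'=\frac{4\gamma}3 .
\]
Let $y=H^{-1}F$ at $\epsilon=0$. Multiplying $Hy=F$ by $(1,-1,0)$ and by $(1,1,2)$ gives
\[
\kappa(y_1-y_2)-\gamma y_3=-\tfrac23\gamma,\qquad-\gamma(y_1-y_2)+\kappa y_3=\tfrac23s,
\]
and hence
\[
y_1-y_2=\frac{2\gamma(s-\kappa)}{3(\kappa^2-\gamma^2)},\qquad y_3=\frac{2(s\kappa-\gamma^2)}{3(\kappa^2-\gamma^2)} .
\]
We conclude that
\[
\sigma'=\sigma_0'-\frac65\big(F_1'+F_2'+E'\cdot y\big)=-\frac{4\gamma\,G(\kappa)}{15s(\kappa^2-\gamma^2)},
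\]
where $G(\kappa)=4s\kappa^2+3(3s^2+\gamma^2)\kappa-3s^3-13s\gamma^2$. The function $G$ is strictly increasing for $\kappa>0$, and $G(\kappa_0)=5(s^2-\gamma^2)^2/(2s)\geq0$. By \eqref{eq:kappa}, $G(\kappa)>0$, and so $\sigma'\neq0$.
\end{proof}

\begin{lem}\label{lem:tri}
If $k=2$ and $K$ is not equilateral, then the pattern generated by $K$ is resonant on $(\delta_*,\infty)$ for some $\delta_*=\delta_*(K)$.
\end{lem}
\begin{proof}
Every $\xi$ with $0<|t_l|<\pi$, $l=1,2,3$, is admissible, because $C_\xi=\{0\}$. Indeed, the Hessian of $q\in C_\xi$ jumps across an edge with normal $\nu_l$ by a multiple of $\nu_l\otimes\nu_l$. These three matrices are independent and the jumps around a vertex sum to zero, so the jump is constant along each mesh line. A shift along the line multiplies it by $e^{\pm2\ii t_l}\neq1$, so it vanishes. Thus $q$ is a bounded polynomial, hence constant, hence zero.

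By Lemma \ref{lem:negative} there is a small open circular sector $\mathcal C$, with apex at the origin, on which $\sigma<0$ and $0<|t_l|<\pi$. Fix $\xi\in\mathcal C$ and apply \eqref{eq:long} to $\mu\xi$, for one small and one large $\mu>0$. This shows that $D(\cdot,\tau)$ takes both signs on $\mathcal C$ for all large $\tau$. Lemma \ref{lem:sign} completes the proof.
\end{proof}

\subsection{Tensor Product Elements of Any Degree}

Let $k\geq2$ and consider a sheared grid, at first with $d=2$. In the coordinates $(x,z)$,
\[
\nabla=a\,\partial_x+b\,\partial_z,\qquad a=(1,c),\qquad b=(0,1).
\]
For $|w|=1$, $w\neq1$, and $\eta\in\IR$, let $\xi(w,\eta)$ be a wave vector with Bloch factors $w$ in $x$ and $e^{2\ii\eta\lambda}$ in $z$, chosen continuously in $\eta$. With $s=z/\lambda$ and $[p]=p(1)-wp(-1)$ we have $W_\xi=Y\otimes Z$, where
\[
Y=\{p\in P_k:[p]=0\},\qquad Z=\{\varphi\in P_k:\varphi(1)=e^{2\ii\eta\lambda}\varphi(-1)\}
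\]
are $k$-dimensional spaces of polynomials in $x\in(-1,1)$ and $s\in(-1,1)$, respectively. Define $k_1,k_2\in Y$ and two functionals by
\[
(k_1,q)=\overline{q(1)},\quad(k_2,q)=\overline{[q']}\quad\forall q\in Y,\qquad\ell_1(p)=[p'],\quad\ell_2(p)=[p''] .
\]

\begin{lem}\label{lem:generic}
For all but finitely many $w$ on the unit circle, $\det(\ell_i(k_j))\neq0$ and the form $(p',q)$ is nondegenerate on $Y^1=\{p\in Y:[p']=0\}$.
\end{lem}
\begin{proof}
Put $\{r\}=wr(1)-r(-1)$, so that $\{\bar q\}=w\overline{[q]}$. If the first assertion fails, then
\[
[p]=[p']=[p'']=0,\qquad\int_{-1}^1pr=\mu_0\{r\}+\mu_1r(1)+\mu_2\{r'\}\quad\forall r\in P_k
\]
has a nontrivial solution $(p,\mu_0,\mu_1,\mu_2)\in P_k\times\mathbb C^3$. If the second fails, then
\[
[p]=[p']=0,\qquad\int_{-1}^1p'r=\mu_0\{r\}+\mu_2\{r'\}\quad\forall r\in P_k
\]
has a nontrivial solution in $P_k\times\mathbb C^2$. Both systems are square, with determinants polynomial in $w\in\mathbb C$. It thus suffices to show that they are regular at $w=0$.

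In the first system we then have $p=(1-x)^3g$, and $r=(1-x)(1+x)^2\bar g$ gives $g=0$. In the second, $p(1)=0$ and $p'=(1-x)g$, and $r=(1+x)^2\bar g$ gives $g=0$. In both cases $p=0$. The multipliers vanish as well, since $r(-1)$, $r(1)$, and $r'(-1)$ are independent functionals on $P_k$.
\end{proof}

We fix a root of unity $w\neq1$ with these two properties.

\paragraph{The Semidiscrete Problem.} In \eqref{eq:mom} and \eqref{eq:SM}, replace $W_\xi$ by $Y$ and $\nabla$ by $a\partial_x+\ii\eta b$. This defines operators $S_0$, $M_0$ on $Y$ and a determinant $D_0(\eta,\tau)=\det(S_0+\tau M_0)$, which is real by the same symmetry as before.

\begin{lem}\label{lem:semi}
For all sufficiently large $\tau$, the function $D_0(\cdot,\tau)$ takes both signs.
\end{lem}
\begin{proof}
Let $\phi\in P_k$ be orthogonal to $Y$ with $[\phi]=1$, and put $\nu=\|\phi\|^2$. The orthogonal projection of $g\in P_k$ onto $Y$ is $g-[g]\phi$, and $(g,\phi)=\nu[g]$. Write $\mathsf dq=q'-[q']\phi\in Y$. The residual is
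\[
\rho=ap'+\ii\eta bp-|a|^2u''-2\ii c\eta u'+\eta^2u,
\]
and the momentum equation gives $(\rho,v)=-|a|^2[u']\cdot\overline{v(1)}$ for $v\in Y^2$. Splitting $\nabla q=(a\,\mathsf dq+\ii\eta bq)+a[q']\phi$, we obtain
\begin{align}\label{eq:M0}
(M_0p,q)&=-|a|^2[u']\cdot\overline{(a\,\mathsf dq+\ii\eta bq)(1)}\\\nonumber
&\quad+\nu\big(|a|^2[p']-2\ii c\eta\,a\cdot[u']-|a|^2a\cdot[u'']\big)\overline{[q']} .
\end{align}
Let $\epsilon=1/\eta\to0$. The momentum equation reads $(\eta^2-2\ii c\eta\,\mathsf d+O(1))u=-\ii\eta bp-a\,\mathsf dp$, so
\[
u=-\ii\epsilon bp+\epsilon^2(2cb-a)\,\mathsf dp+O(\epsilon^3),\qquad S_0=\mathrm{Id}+O(\epsilon).
\]
We insert this into \eqref{eq:M0} and use $[(\mathsf dp)']=\ell_2(p)-[\phi']\ell_1(p)$. The result is
\[
M_0p=\ell_1(p)(y_1+\epsilon y_1')+\epsilon\,\ell_2(p)\,y_2+O(\epsilon^2\|p\|),
\]
with a fixed $y_1'\in Y$ and
\[
y_1=|a|^2k_1+\nu(1-c^2)k_2,\qquad y_2=\ii c\big(|a|^2k_1+\nu(3-c^2)k_2\big).
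\]
Now take $\epsilon=\mu/\tau$ with a fixed real $\mu\neq0$. Then $S_0+\tau M_0$ is the sum of $\mathrm{Id}+O(\tau^{-1})$ and an operator of rank at most two. The determinant formula for finite rank perturbations gives
\[
\lim_{\tau\to\infty}\tau^{-1}D_0(\tau/\mu,\tau)=\ell_1(y_1)+\mu\det(\ell_i(y_j))
=\ell_1(y_1)+2\ii c|a|^2\nu\,\mu\det(\ell_i(k_j)).
\]
The limit is a real affine function of $\mu$. Its slope is nonzero by Lemma \ref{lem:generic} and $c\neq0$, so it takes both signs.
\end{proof}

\paragraph{The Fully Discrete Problem.} The space $Y\otimes Z$ also contains pressures that oscillate within the elements, and for $k\geq3$ some of them are not penalized to leading order. The next lemma shows that they contribute a factor that does not depend on $\eta$.

\begin{lem}\label{lem:thin}
There is a polynomial $\Pi\not\equiv0$, independent of $\eta$, such that for each $\eta$
\[
\lim_{\lambda\to0}\lambda^{2k}D(\xi(w,\eta),\tau)=\Pi(\tau)D_0(\eta,\tau),
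\]
locally uniformly in $\tau$.
\end{lem}
\begin{proof}
We integrate with respect to $\frac12dx\,ds$, which does not change $D$, and write $t(p,q)=((S+\tau M)p,q)$. Since $w\neq1$, we have $\|v\|\lesssim\|\nabla v\|$ on $Y\otimes Z$, uniformly in $\lambda$.

\medskip\noindent{\bf Bases.} Let $B=(1-s^2)P_{k-2}$ and let $L_j$ be the Legendre polynomials. The elements of $P_{k-1}$ orthogonal to $B$ are the multiples of $L_k'$. Put $\varphi_*=L_k-L_{k-2}\in B$, and note that $\int L_k'\varphi_*'=2(2k-1)\neq0$. Let $\zeta\in Z$ interpolate $e^{\ii\eta\lambda s}$ at $k+1$ fixed nodes including $\pm1$, so that $\partial_z^j(\zeta-e^{\ii\eta z})=O(\lambda^{k+1-j})$ for $j\leq2$. Define
\[
Z^-=\Big\{\varphi\in Z\cap P_{k-1}:\int\varphi=0\Big\},\qquad
Z^+=\Big\{\varphi\in Z:\int\varphi=\int L_k'\varphi'=0\Big\}.
\]
The defining conditions are independent at $\lambda=0$. For small $\lambda$, both spaces therefore have dimension $k-2$ and bases depending smoothly on $\eta\lambda$, and each is a complement of $\operatorname{span}\{\zeta,\varphi_*\}$ in $Z$.

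As trial basis we take the products of a basis of $Y$ with $\zeta$, the basis of $Z^-$, and $\lambda\varphi_*$. The test basis is formed in the same way with $Z^+$. The matrix of $L^2$ products between the two bases has determinant $\lambda^{2k}(C+o(1))$, where $C\neq0$ is independent of $\eta$. It remains to find the limit of the determinant of $t$ in these bases.

\medskip\noindent{\bf Slow Trial Functions.} Let $p=P\zeta$ with $P\in Y$, and let $U$ and $\rho_0$ be the semidiscrete velocity and residual of $P$. Integration by parts in $z$ shows that $(U,P)e^{\ii\eta z}$ satisfies \eqref{eq:mom}. Hence $\|\nabla(u-U\zeta)\|=O(\lambda^k)$, and by an inverse inequality $\rho=\rho_0e^{\ii\eta z}+O(\lambda^{k-1})$. For $q\in Y$ and $\varphi\in Z$ it follows that
\[
t(P\zeta,q\varphi)=((S_0+\tau M_0)P,q)\ \frac12\int_{-1}^1e^{\ii\eta\lambda s}\bar\varphi\,ds+O(\lambda^{k-1})\|\nabla(q\varphi)\| .
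\]
For $\varphi=\zeta$ this tends to the semidiscrete form. For $\varphi=\lambda\varphi_*$ it tends to zero. It also tends to zero for the basis functions of $Z^+$, which have mean zero, have gradients of size $O(\lambda^{-1})$, and occur only if $k\geq3$.

\medskip\noindent{\bf Fast Trial Functions.} Let $p=p_0+\lambda p_1$ with bounded $p_0\in Y\otimes Z^-$ and $p_1\in Y\otimes\varphi_*$. Put $\psi=\int_{-1}^sp_0\in Y\otimes B$ and
\[
G=(a-2cb)\,\partial_xp_0+b\,\partial_sp_1 .
\]
As a function of $s$, $G$ has degree at most $k-1$ and mean zero. Integration by parts in \eqref{eq:mom} gives, for $v\in(Y\otimes Z)^2$,
\begin{equation}\label{eq:fast}
(\nabla(u-\lambda\psi b),\nabla v)=-(G,v)-\lambda(a\,\partial_xp_1,v)-\lambda|a|^2(b\,\partial_x\psi,\partial_xv).
\end{equation}
Since $|(G,v)|\lesssim\|\partial_sv\|\lesssim\lambda\|\nabla v\|$, we get $\|\nabla(u-\lambda\psi b)\|=O(\lambda)$.

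Let $u_B$ be the Ritz projection of $u$ onto $(Y\otimes B)^2$. On this space the form $\lambda^2(\nabla\cdot,\nabla\cdot)$ is a polynomial in $\lambda$, whose value at $\lambda=0$ is the definite form $(\partial_s\cdot,\partial_s\cdot)$. We claim that replacing $u$ by $u_B$ changes $t(p,q)$ by $O(\lambda)$ for bounded $q\in Y\otimes Z$.

Indeed, $\|\nabla(u-u_B)\|=O(\lambda)$, which takes care of the divergence term. Write $u-u_B=V\zeta+r$ with $V\in Y^2$, $V=O(\lambda)$, and $r\in(Y\otimes B)^2$. For $v\in(Y\otimes B)^2$, integration by parts in $z$ yields
\[
(\nabla r,\nabla v)=-(\nabla(V\zeta),\nabla v)=(g,v)+O(\lambda^2)\|v\|
\]
with some $g\in Y^2$, $g=O(\lambda)$. Thus $r=\frac12\lambda^2(1-s^2)g+O(\lambda^4)$, and $\Delta(u-u_B)=\tilde g(x)+O(\lambda^2)$ with $\tilde g=O(\lambda)$. The claim follows because $\nabla q=O(\lambda^{-1})$, while $\int\nabla q\,ds=O(1)$ by the Bloch condition.

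By \eqref{eq:fast}, $u_B=\lambda\psi b+\lambda^2r_\lambda$, where $r_\lambda$ is analytic in $\lambda$ and linear in $(p_0,p_1)$, with coefficients independent of $\eta$. Therefore
\[
\dv u_B=p_0+O(\lambda),\qquad\nabla p-\Delta u_B=\rho^0+\lambda\rho^1+O(\lambda^2),\qquad\rho^0=G-\partial_s^2r_0,
\]
where $\rho^0$ and $\rho^1$ are fixed linear functions of $(p_0,p_1)$. Now $\rho^0$ has degree at most $k-1$ in $s$, and by \eqref{eq:fast} it is orthogonal to $(Y\otimes B)^2$. Its projection onto $Y$ in the variable $x$ thus lies in $(Y\otimes L_k')^2$. For $q\in Y\otimes Z^+$ the singular term $\lambda^{-1}(\rho^0,b\,\partial_sq)$ therefore vanishes, and
\begin{alignat*}{2}
t(p,q)&=(p_0,q)+\tau(\rho^0,a\,\partial_xq)+\tau(\rho^1,b\,\partial_sq)+O(\lambda),\qquad&&q\in Y\otimes Z^+,\\
t(p,\lambda q)&=\tau(\rho^0,b\,\partial_sq)+O(\lambda),&&q\in Y\otimes\varphi_*,\\
t(p,q)&=O(1),&&q\in Y\otimes\zeta .
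\end{alignat*}

\medskip\noindent{\bf Conclusion.} All entries of the matrix of $t$ are bounded and one off-diagonal block tends to zero. Its determinant hence converges to a fixed nonzero multiple of
\[
D_0(\eta,\tau)\det\begin{pmatrix}\Gamma+\tau N_{11}&\tau N_{12}\\\tau N_{21}&\tau N_{22}\end{pmatrix}.
\]
The blocks do not depend on $\eta$, and $\Gamma$ represents the $L^2$ pairing of $Y\otimes Z^-$ with $Y\otimes Z^+$ at $\lambda=0$. The last determinant equals $\tau^k(\det\Gamma\det N_{22}+O(\tau))$, so it suffices to show that $N_{22}$ and $\Gamma$ are invertible.

If $p_0=0$ and $p_1=P\varphi_*$, comparison of leading coefficients in $s$ shows that $\rho^0$ is a fixed nonzero multiple of $bPL_k'$. Since $\int L_k'\varphi_*'\neq0$, the block $N_{22}$ is invertible. Next let $\lambda=0$ and let $\varphi\in Z^-$ be orthogonal to $Z^+$. It is also orthogonal to the constants, so there is $\beta$ with $\int\varphi\chi=\beta\int L_k'\chi'$ for all $\chi\in Z$. Taking $\chi\in B$ gives $\varphi=\alpha L_k'-\beta L_k''$ for some $\alpha$. One of $L_k'$ and $L_k''$ is odd and does not vanish at $s=1$; the other is even and has nonzero integral. Since $\varphi(1)=\varphi(-1)$ and $\int\varphi=0$, both coefficients vanish. Thus $\Gamma$ is invertible.
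\end{proof}

\begin{lem}\label{lem:quad}
Let $k\geq2$, $d\geq2$, and $c\neq0$. There is $\delta_*=\delta_*(k,d,c)$ with the following property. If $I$ is a bounded open interval with $\inf I>\delta_*$, then the sheared grid is resonant on $I$ for all sufficiently small $\lambda$.
\end{lem}
\begin{proof}
The vectors $(\xi(w,\eta),0)\in\IR^d$ are admissible. Indeed, $C_\xi$ is the tensor product of $Y^1$ with a space of functions of the remaining variables, and the first component of $\nabla q$ is $\partial_xq$, so Lemma \ref{lem:generic} applies. Since $w$ is a root of unity, the rational vectors are dense on this line.

Let $d=2$. Choose $\tau_*$ so large that Lemma \ref{lem:semi} applies and $\Pi(\tau)\neq0$ for $\tau>\tau_*$. Given $\tau_0>\tau_*$, pick $\eta_\pm$ with $\pm D_0(\eta_\pm,\tau_0)>0$. By Lemma \ref{lem:thin}, the two real numbers $D(\xi(w,\eta_\pm),\tau)$ have opposite signs for $\tau$ near $\tau_0$ and $\lambda$ small. By compactness, the hypothesis of Lemma \ref{lem:sign} holds for all $\tau$ in a given compact subset of $(\tau_*,\infty)$ once $\lambda$ is small.

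For $d>2$, extend a two-dimensional solution $(u,p)$ of the homogeneous equations as a constant in the new variables, with zero new velocity components. Averaging the test functions over the new variables shows that the extension is a solution with the same $\tau$. Finally, $d_\mcK^2\to d+2$ as $\lambda\to0$, so we may take $\delta_*=\tau_*/(d+2)$.
\end{proof}

\subsection{Failure of Stability and Convergence}

In the two theorems below, the element, the pattern $\mcK$, and the interval $I$ are as in one of the following cases.
\begin{itemize}
\item[(A)] $P_2$ elements, the pattern generated by any triangle $K$ that is not equilateral, and $I=(\delta_*(K),\infty)$.
\item[(B)] $Q_k$ elements with $k\geq2$ in dimension $d\geq2$, any $c\neq0$, any bounded open interval $I$ with $\inf I>\delta_*(k,d,c)$, and a sheared grid with $\lambda$ as in Lemma \ref{lem:quad}. The number $\lambda$ is fixed independently of $h$.
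\end{itemize}
By Lemmas \ref{lem:tri} and \ref{lem:quad}, the pattern is resonant on $I$ in both cases.

\begin{thm}\label{thm:noslip}
Consider the no-slip problem on a family of meshes containing the pattern, and let $\delta\in I$. Then, for all sufficiently small $h$,
\begin{equation}\label{eq:main1}
\beta_h(\delta)\lesssim h .
\end{equation}
In particular, the PSPG method is not absolutely stable. Moreover, for each such $h$, either \eqref{eq:fem} is singular or there is a force with $\|f\|=1$ for which
\begin{equation}\label{eq:main2}
\tn(u-u_h,p-p_h)\tn\gtrsim1 .
\end{equation}
\end{thm}
\begin{proof}
{\bf Scaling.} We substitute $u=h\tilde u(\cdot/h)$, $p=\tilde p(\cdot/h)$, and $f=h^{-1}\tilde f(\cdot/h)$, which leaves $\beta_h$ unchanged. We work on $\Omega/h$ and drop the tildes. Complex functions may be used, since complexification preserves the norms of operators between Hilbert spaces. Choose $\xi$ by resonance and $(V,Q)$ by Lemma \ref{lem:adjoint}.

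\medskip\noindent{\bf An Oscillatory Sum.} Let $\Psi\in L^2(\IR^d)$ have compact support, and let the functions $g_h$ be uniformly bounded in $C^1$ with supports in a fixed compact set. Put $G_h=\sum_{n\in\Lambda}g_h(hn)e^{\ii\xi\cdot n}\Psi(\cdot-n)$. Then $\|G_h\|\lesssim h^{-d/2}$ and
\begin{equation}\label{eq:osc}
|(G_h,\varphi)|\lesssim h^{-d/2}\|\nabla\varphi\|\qquad\forall\varphi\in H^1_0(\Omega/h).
\end{equation}
To see this, choose $m\in\Lambda$ with $e^{\ii\xi\cdot m}\neq1$. Since $\|G_h(\cdot+m)-e^{\ii\xi\cdot m}G_h\|\lesssim h^{1-d/2}$, we have
\[
|(G_h,\varphi)|\lesssim|(G_h,\varphi(\cdot-m)-\varphi)|+h^{1-d/2}\|\varphi\| ,
\]
and \eqref{eq:osc} follows from the Poincar\'e inequality $h\|\varphi\|\lesssim\|\nabla\varphi\|$.

\medskip\noindent{\bf Localization.} Using nodal basis functions, write $(V,Q)=\sum_ne^{\ii\xi\cdot n}\Theta(\cdot-n)$ with a compactly supported finite element pair $\Theta$. Let $\chi$ be a real smooth function, compactly supported in the ball where the mesh is uniform and equal to one on a smaller ball. Set
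\[
(v,q)=\sum_{n\in\Lambda}\chi(hn)e^{\ii\xi\cdot n}\Theta(\cdot-n).
\]
Let $\phi$ be one of the finitely many nodal basis pairs modulo $\Lambda$, and put $A_j=e^{-\ii\xi\cdot j}A(\phi,\Theta(\cdot-j))$. Only finitely many $A_j$ are nonzero, and $\sum_jA_j=0$ by Lemma \ref{lem:adjoint}. Hence
\[
A(\phi(\cdot-n),(v,q))=h\,e^{-\ii\xi\cdot n}\sum_j\frac{\chi(hn+hj)-\chi(hn)}h\,A_j .
\]
The difference quotients of $\chi$ are uniformly bounded in $C^1$. Moreover, a nodal value of a finite element function is its $L^2$ product with a fixed polynomial on an adjacent element. We may therefore apply \eqref{eq:osc} to the velocity nodes and the bound on $\|G_h\|$ to the pressure nodes, which gives
\begin{equation}\label{eq:res}
|A((u_h,p_h),(v,q))|\lesssim h^{1-d/2}\tn(u_h,p_h)\tn\qquad\forall(u_h,p_h)\in X_h .
\end{equation}
We subtract the mean value from $q$, which does not affect \eqref{eq:res}. On a number of period cells proportional to $h^{-d}$, the gradient of $(v,q)$ equals that of the nonconstant wave $(V,Q)$. An inverse inequality for $q$ then gives $\tn(v,q)\tn\gtrsim h^{-d/2}$. A square matrix and its adjoint have the same smallest singular value, so \eqref{eq:main1} follows.

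\medskip\noindent{\bf Conclusion.} Take $f=v+\tau\nabla q$. This function is of the form $G_h$, and $\|f\|\sim h^{-d/2}$ because $\Phi\neq0$. Testing \eqref{eq:fem} with $(v,q)$ and using \eqref{eq:res}, we get
\[
\|f\|^2=A((u_h,p_h),(v,q))\lesssim h\|f\|\,\tn(u_h,p_h)\tn .
\]
On the other hand, \eqref{eq:osc} and the scale invariant bound \eqref{eq:contstab} give $\tn(u,p)\tn\lesssim\|f\|$. For small $h$ the error is thus at least a multiple of $h^{-1}\|f\|$, which is \eqref{eq:main2} in the original variables.
\end{proof}

\begin{thm}\label{thm:periodic}
Consider the periodic problem on $\IR^d/\Lambda$ with the meshes $h\mcK$, $h=1/N$.
\begin{itemize}
\item For each $\delta$ in a dense subset of $I$ there is $N_0$ such that \eqref{eq:fem} is singular for all multiples $N$ of $N_0$.
\item There are a force $f\in C^\infty$ and a residual set of $\delta\in I$ for which \eqref{eq:fem} is uniquely solvable for every $N$, but
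\[
\limsup_{N\to\infty}\tn(u-u_h,p-p_h)\tn=\infty .
\]
\end{itemize}
\end{thm}
\begin{proof}
Choose a dense sequence $\delta_j\in I$ and rational admissible $\xi_j$ with $D(\xi_j,\delta_jd_\mcK^2)=0$. If $N\xi_j\in\Lambda^*$, the rescaled wave of Lemma \ref{lem:adjoint} is a nonzero pair $(V_{j,N},Q_{j,N})$ on the torus. It has mean zero since $\xi_j\notin\Lambda^*$, and it is a null vector of the adjoint problem for $\delta=\delta_j$. This proves the first statement.

The corresponding fields $\Phi_{j,N}$ are nonzero, have mean zero, and are countable in number. By Baire's theorem there is a real $f\in C^\infty$ of mean zero with $(f,\Phi_{j,N})\neq0$ for all of them. For each $N$, the determinant of \eqref{eq:fem} is a polynomial in $\delta$, which has finitely many zeros by \eqref{eq:small}. Fix $j$ and $N$ with $N\xi_j\in\Lambda^*$, indicate the parameter by a subscript, and let $\delta\to\delta_j$, $\delta\neq\delta_j$. Then
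\[
(A_\delta-A_{\delta_j})((u_h,p_h),(V_{j,N},Q_{j,N}))=A_\delta((u_h,p_h),(V_{j,N},Q_{j,N}))\to(f,\Phi_{j,N})\neq0,
\]
and hence $\tn(u_h,p_h)\tn\to\infty$.

For $n\in\mathbb N$ let $I_n$ be the set of $\delta\in I$ such that, for some $N\geq n$, the discrete solution is unique and has norm greater than $n$. This set is open and contains a punctured neighborhood of each $\delta_j$, so it is dense. Removing the countably many singular parameters from $\bigcap_nI_n$ leaves the required residual set.
\end{proof}

\begin{rem}
Case (A) persists, with another $\delta_*$, if the PSPG term is added to the Taylor--Hood pair $P_2$--$P_1$. The pressure waves are then the multiples of $p=(1,\cos t_1,\cos t_2,\cos t_3)$. With $\theta=(t_1^2,t_2^2,t_3^2)$, \eqref{eq:Mexp} gives
\[
(Mp,p)=\sigma_0-\tfrac23E\cdot\theta-\tfrac65F\cdot\theta+\tfrac23\,\theta\cdot H\theta+O(r^6).
\]
Along the path used in Lemma \ref{lem:negative}, the leading part vanishes at $\epsilon=0$ and has derivative $-\frac83\gamma\neq0$. Since $(Sp,p)\to2|K|$, the scalar symbol takes both signs for large $\tau$, and the remaining arguments are unchanged.
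\end{rem}

\section{Example: The Standard Mesh of the Unit Square}

Let $x_1=(1,0)$, $x_2=(0,1)$, and $x_3=(0,0)$. The pattern consists of squares cut by parallel diagonals, with $(c_1,c_2,c_3)=(1,1,0)$, $2|K|=1$, and $\tau=2\delta$. Writing $\xi=(2x,2y)$, we find
\begin{gather*}
m=(x,\,y,\,-x-y),\qquad n=\big(x^2(x-y),\ y^2(y-x),\ -xy(x+y)\big),\\
H^{-1}F=\tfrac16\big(x^2+5y^2,\ 5x^2+y^2,\ 4(x^2-xy+y^2)\big),
\end{gather*}
and \eqref{eq:sigma} becomes
\[
\sigma(\xi)=-\frac{\xi_1\xi_2\,(\xi_1-\xi_2)^2\,\big(7|\xi|^2-24\,\xi_1\xi_2\big)}{120\,|\xi|^2} .
\]
We observe the following.
\begin{itemize}
\item The function $\sigma$ vanishes when $\xi$ is normal to a family of mesh lines. This checks the calculation: if $U$ is a $C^1$ quadratic spline in the normal coordinate, the velocity $U\xi/|\xi|$ and the pressure $U'$ have zero residual, so $M$ is singular.
\item For $\xi$ with polar angle $\vartheta$, we have $\sigma<0$ exactly when $0<\sin2\vartheta<7/12$. The unstable long waves are oblique to the mesh, and an analysis along the axes and the diagonals does not detect them.
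\item For $\xi=\epsilon(4,1)$ we have $\sigma=-\frac{69}{170}\epsilon^4$. By \eqref{eq:long}, this wave vector is singular for a parameter $\delta=\frac{85}{69}\epsilon^{-4}(1+o(1))$ as $\epsilon\to0$.
\end{itemize}
We close with the limits of the results.
\begin{itemize}
\item We have not determined the smallest parameter at which stability is lost. The classical theory for small $\delta$ is not affected.
\item Exact singularity and divergence for smooth data are proved for periodic conditions. For no-slip conditions we prove \eqref{eq:main1} and \eqref{eq:main2}.
\item Our sign changes disappear for equilateral triangles ($\gamma=0$) and for rectangles ($c=0$). We do not decide stability on these special meshes, and we do not treat tetrahedra or triangular elements of degree above two.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BBGS04}
T.~Barth, P.~Bochev, M.~Gunzburger, and J.~Shadid.
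A taxonomy of consistently stabilized finite element methods for the Stokes problem.
{\em SIAM J. Sci. Comput.}, 25:1585--1607, 2004.

\bibitem{BG04}
P.~Bochev and M.~Gunzburger.
An absolutely stable pressure-Poisson stabilized finite element method for the Stokes equations.
{\em SIAM J. Numer. Anal.}, 42:1189--1208, 2004.

\bibitem{BD88}
F.~Brezzi and J.~Douglas, Jr.
Stabilized mixed methods for the Stokes problem.
{\em Numer. Math.}, 53:225--235, 1988.

\bibitem{DW89}
J.~Douglas, Jr. and J.~Wang.
An absolutely stabilized finite element method for the Stokes problem.
{\em Math. Comp.}, 52:495--508, 1989.

\bibitem{HM19}
Y.~He and S.~P. MacLachlan.
Local Fourier analysis for mixed finite-element methods for the Stokes equations.
arXiv:1903.02704, 2019.

\bibitem{HFB86}
T.~J.~R. Hughes, L.~P. Franca, and M.~Balestra.
A new finite element formulation for computational fluid dynamics: V. Circumventing the Babu\v{s}ka--Brezzi condition.
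{\em Comput. Methods Appl. Mech. Engrg.}, 59:85--99, 1986.

\bibitem{JKW20}
V.~John, P.~Knobloch, and U.~Wilbrandt.
Finite element pressure stabilizations for incompressible flow problems.
In {\em Fluids Under Pressure}, Chapter 6. Springer, 2020.

\bibitem{MH26}
A.~A. Madadi and T.~J.~R. Hughes.
A local stabilized isogeometric formulation with discontinuous pressure for mesh-conforming and immersed analysis of nearly incompressible elasticity.
arXiv:2610.36349, 2026.

\bibitem{Te92}
T.~E. Tezduyar.
Stabilized finite element formulations for incompressible flow computations.
{\em Adv. Appl. Mech.}, 28:1--44, 1992.

\end{thebibliography}
\end{document}
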